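# Dislocation spacing in weakly disordered two dimensional Bragg glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distance $\xi_D$ between unpaired dislocations in the random stress model of a weakly pinned two dimensional periodic system. Le Doussal and Giamarchi [cond-mat/9810218] estimated that $\ln(\xi_D/R_a)$ grows as $[\ln(R_a/a)]^{1/2}$, where $R_a$ is the translational order length. We prove that the exponent is $2/3$ and obtain the prefactor. A single formula holds from $T=0$ up to any fixed fraction of the melting temperature. The proof treats the full interacting Coulomb gas, including screening and thermal pairs, uniformly in the system size. It requires a core energy above a fixed multiple of $J+T\ln\ln(R_a/a)$, where $J$ is the stiffness. The range of scales with almost no unpaired dislocations is thus asymptotically *wider* than previously estimated.

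---

Vortex lattices, charge density waves and electron crystals are all distorted by point impurities [1]. Their properties depend on whether the distortion remains elastic or produces topological defects. In three dimensions weak disorder is believed to leave a Bragg glass, free of large dislocation loops [2]. In two dimensions renormalization group (RG) arguments [2–4] and ground state computations [5,6] indicate that unpaired dislocations always appear. What matters in practice is then their spacing $\xi_D$, compared with the length $R_a$ at which displacements reach the lattice spacing $a$.

Giamarchi and Le Doussal [2] argued that $\xi_D\gg R_a$ at weak disorder. They replaced pinning beyond $R_a$ by a random stress whose variance grows with the scale. In Ref. [3] they included the freezing of dislocations [7] and obtained, at low temperature,

$$\xi_D\sim R_a\exp\sqrt{C^{-1}\left(\tfrac18-\sigma_0\right)\ln(R_a/a)}. \tag{1}$$

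Here $\sigma_0$ is the bare long wavelength disorder and $C$ is the amplitude of the $\ln^2x$ growth of phase fluctuations. Their estimate at intermediate temperature has the same exponent $1/2$. They also found $\ln\xi_D\propto E_c^{2/3}$ at large core energy $E_c$. We know of no later revision of (1).

In this paper we show that, in the same model, the weak disorder law is

$$\ln\frac{\xi_D}{R_a}\simeq s_*\equiv\left[\frac{3}{8\sqrt C}\,\frac{E_c+(J-2T)\ln(R_a/a)}{J}\right]^{2/3}. \tag{2}$$

No RG truncation or single dislocation approximation is used.

Let us first define the model. We set $a=1$ and $l_a=\ln R_a$. The random stress Hamiltonian is [3]

$$H=\int d^2x\,\frac{J}{2\pi}(\nabla\phi-\eta)^2,\qquad \overline{\eta_i(q)\eta_j(-q)}=\pi\sigma(l)\,\delta_{ij}, \tag{3}$$

where $\eta$ is Gaussian and $l=\ln(1/q)$. We take $\sigma$ nondecreasing, zero for $l<0$, and such that

$$\sigma(l)\le\sigma_0+\sigma_1e^{l-l_a}\quad(l\le l_a),\qquad |\sigma(l)-2C(l-l_a)|\le\sigma_1\quad(l\ge l_a). \tag{4}$$

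This includes the profile used in Ref. [3].

Dislocations are integer charges $n_x$, of total charge zero, on the sites of an $L\times L$ square $\Lambda$ in an infinite medium. Each core is a uniformly charged circle of radius $1/2$. We write $n[f]$ for the integral of $f$ against this charge distribution, and $\Phi_n(z)=-\sum_xn_x\ln\max(|z-x|,\frac12)$ for its potential. The spin waves decouple, leaving the Coulomb gas

$$H(n)=JD(n)+E_c\sum_xn_x^2+n[v], \tag{5}$$

$$D(n)=n[\Phi_n]=\frac1{2\pi}\int|\nabla\Phi_n|^2=-\sum_{x\ne y}n_xn_y\ln|x-y|+\ln2\sum_xn_x^2 .$$

The Gaussian potential $v$ has spectral density $4\pi J^2\sigma(l)/q^2$. The modes in $dl$ thus contribute $2J^2\sigma\,dl$ to its variance.

To count *unpaired* dislocations we proceed as in the real space RG [8]. Regard $n_x$ as $|n_x|$ unit charges. Repeatedly remove the closest pair of opposite charges, as long as its length is at most $R_a$, breaking ties by a fixed ordering of pairs of sites. If $N_u(n)$ charges survive, we define

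$$\xi_D^{-2}=\overline{\langle N_u\rangle}/L^2 .$$

Brackets denote the thermal average, or a ground state at $T=0$.

**Theorem.** *Fix $C,\sigma_1>0$ and $0<\gamma<1$. There is a constant $K$ such that the following holds for all large $l_a$. If $L\ge R_a^2$ and*

$$0\le T\le(1-\gamma)\frac J2,\qquad \sigma_0\le l_a^{-6},\qquad K(J+T\ln l_a)\le E_c\le Jl_a, \tag{6}$$

*then*

$$\left|\ln(\xi_D/R_a)-s_*\right|\le K\,l_a^{1/3}\ln l_a . \tag{7}$$

The condition on $\sigma_0$ holds at weak disorder. Indeed $\sigma_0$ and the pinning strength are both proportional to the impurity strength, so that $\sigma_0$ is a negative power of $R_a$ [3]. At $T=0$ a fixed core energy suffices. At fixed $T>0$ the fugacity $e^{-E_c/T}$ need only be smaller than a power of $1/\ln R_a$, so bound pairs may be far more numerous than unpaired dislocations. The error in (7) is smaller than the whole exponent in (1).

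It is useful to see first why (1) fails. It comes from a linearized RG equation, which counts the *mean number* of sites where a dislocation has negative energy. At $T=0$ this assigns to the potential in a region of size $e^l$ a depth $J(8l\int_0^l\sigma)^{1/2}$. However, the large variance is carried by wavelengths above $R_a$. All the sites in a cell of size $R_a$ see the same value of these modes, and they are not independent trials. Optimizing one scale at a time gives instead

$$JW(s),\qquad W(s)=\int_0^{l_a+s}\sqrt{8\sigma(l)}\,dl=\tfrac83\sqrt C\,s^{3/2}+O(\sqrt s), \tag{8}$$

for a region of size $R_ae^s$. The two depths agree only for constant $\sigma$. Balancing (8) against the free energy cost $E_c+(J-2T)l_a$ of a dislocation gives (2).

Optimization scale by scale was used by Zeng, Leath and Fisher [5] to argue for a gain of order $(\ln L)^{3/2}$ for one pair. Integrals like (8) are known from generalized random energy models and from free fields with scale dependent variance [9]. What has to be proved is that this balance fixes the density in the interacting gas. There, rare deep wells could hold many dislocations, and the polarization of bound pairs changes the potential seen by the others.

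We now give the proof, in seven steps. We set $J=1$. The letter $c$ denotes constants that depend only on $C,\sigma_1,\gamma$ and may change from line to line. Note that $s_*$ is of order $l_a^{2/3}$.

Let $\varphi_t$ be the uniform probability density on a disc of *diameter* $t$. In $n*\varphi_t$ the charges are taken as points. Let $Y[f]$ be the integral of $|\nabla f|^2$ over the square concentric with $\Lambda$ and three times as wide. For any real neutral $n$ in $\Lambda$,

$$|n[f]|\le c\sqrt{D(n)Y[f]},\qquad \overline{n[v]^2}\le2(\sup\sigma)D(n). \tag{9}$$

The first bound follows from $2\pi n[f]=\int\nabla\Phi_n\cdot\nabla f$, after subtracting the mean of $f$, cutting off outside $\Lambda$ and using Poincaré's inequality. It remains true if $f$ on the left is averaged over distances below $L/2$. The second is read off in Fourier space, and applies to any filtered part of $v$ with its own $\sigma$.

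(i) We first reduce the problem to free energies. Let $F(\lambda)$ be the free energy of $H+\lambda N_u$. It is concave in $\lambda$, so for $\lambda>0$

$$\frac{F(\lambda)-F(0)}{\lambda}\le\langle N_u\rangle\le F(0)-F(-1). \tag{10}$$

The part $v_{\rm far}$ of $v$ with $l>3l_a$ can be dropped from these free energies. For $\lambda\ge-1$, (9) gives $H+\lambda N_u\ge\frac12D+\sum n_x^2-cY[v]$. Moreover $F\le0$, and the entropy obeys $TS\le\langle\sum n_x^2\rangle+L^2$. Since $\overline{Y[v]}\le cL^2$, we get $\overline{\langle D\rangle}\le cL^2$.

By concavity in the potential, the change of $F$ due to $v_{\rm far}$ lies between the thermal averages of $n[v_{\rm far}]$ taken with and without $v_{\rm far}$. The second has zero disorder average. The first is bounded by (9), with $\overline{Y[v_{\rm far}]}\le c\,l_aL^2R_a^{-6}$. Hence $\overline{F(\lambda)}$ changes by at most

$$c\sqrt{l_a}\,L^2R_a^{-3}. \tag{11}$$

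From now on $v_{\rm far}$ is removed, so that $v$ is stationary and $\sigma\le c\,l_a$.

(ii) Next we separate out the bound charges, using neutral clusters in the manner of Fröhlich and Spencer [10]. Set

$$r=R_al_a^{-12},\qquad m=l_a^6,\qquad M=l_a^7,\qquad T'=1/\beta=\max(T,1/l_a).$$

Let $N_0=l_a$ if $T\ge1/l_a$, and $N_0=1$ otherwise. A *cluster* is a nonempty neutral set of occupied sites, of diameter $d\le r$, with at most $N_0$ unit charges. For $T<1/l_a$ there are therefore no clusters. A cluster contained in a set $B$ of occupied sites is *detachable* from $B$ if its distance to the rest of $B$ exceeds $Md$.

Every configuration has a unique decomposition $n=\rho+\sum_i\rho_i$, with disjoint supports, such that:

- each $\rho_i$ is a cluster, of diameter $d_i$, with no detachable proper subcluster;
- the *remainder* $\rho$ has no detachable cluster, itself included;
- $\mathrm{dist}(\rho_i,\rho_j)>M\min(d_i,d_j)$ and $\mathrm{dist}(\rho_i,\rho)>Md_i$.

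For existence, start from $\rho=n$ and split off detachable clusters from any piece until none is left. Each splitting preserves the third property.

For uniqueness, take a cluster $A$ of least diameter among two decompositions. It is farther than $Md(A)$ from all other charges. Distinct pieces of the other decomposition are also farther apart than $Md(A)$. So $A$ lies in one such piece and is detachable from it, and must equal it. Remove $A$ and repeat.

The three properties are unaffected by reversing the sign of any $\rho_i$. We write $\Gamma$ for the list of clusters up to sign, and $\epsilon_i=\pm1$ for their signs.

The pairing procedure removes each cluster internally. Suppose it removed a first pair joining two different pieces. One end would lie in a cluster whose diameter is less than the length of the pair. What is left of that cluster is neutral, so it contains a shorter pair, a contradiction. Thus $N_u(n)=N_u(\rho)$. This argument only needs the third property with $M$ replaced by $1$.

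Let $\mathcal S$ be the set of configurations with $\rho=0$. Let $Z_b$, $F_b$ and $\langle\cdot\rangle_b$ be the partition function, free energy and thermal average restricted to $\mathcal S$. Clearly $F(0)\le F_b$.

(iii) We now show that the clusters are only weakly polarized, however they are placed. There is nothing to prove unless $T=T'$.

Sort the clusters into at most $c\,l_a$ classes $2^k\le d_i<2^{k+1}$. Choose a site in each cluster as its center. Within one class, the discs of radius $Md_i/4$ about the centers are disjoint. Let $B_i$ be the concentric disc of radius $md_i/2$. Neutrality and the interior estimate for the Laplacian give

$$\rho_i[f]^2\le c\,\frac{N_0^2}{m^2}\int_{B_i}\left(|\nabla f|^2+(md_i)^4|\nabla\Delta f|^2\right).$$

No point lies in more than $c\,l_a$ discs $B_i$. Hence, for any set $I$ of clusters,

$$\sum_{i\in I}\rho_i[f]^2\le c\,l_a^{-9}\int|\nabla f|^2, \tag{12}$$

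provided $f$ is harmonic in each $B_i$, $i\in I$, or contains only wavevectors $q\le1/(mr)$.

Consider the interaction matrix $G_{ij}=\rho_i[\Phi_{\rho_j}]$ for $i\ne j$, with $G_{ii}=0$. Since $D(\rho_i)\le c\,l_a^3$, a real combination $\mu=\sum x_i\rho_i$ has $D(\mu)\le(c\,l_a^3+\|G\|)|x|^2$.

The form $x\cdot Gx$ is four times the average, over a uniformly random subset $I$, of $\sum_{i\in I,j\notin I}x_iG_{ij}x_j$. Split this sum into at most $c\,l_a$ blocks according to the class of the smaller cluster. In each block one set of clusters lies in a single class, and the other set, disjoint from it, lies in the same or higher classes. The potential of the second set is harmonic in the discs of the first. So (12) gives $\|G\|\le c\,l_a^{-7/2}(l_a^3+\|G\|)^{1/2}$, that is,

$$\|G\|\le c\,l_a^{-2}. \tag{13}$$

The covariance matrix of the energies $\rho_i[v]$ is also small. The modes with $q>1/(mr)$ have $\sigma\le c\,l_a^{-6}$, so by (9) they contribute at most $c\,l_a^{-3}|x|^2$ to $\overline{\mu[v]^2}$. The contribution of the other modes is a supremum of $\mu[f]^2$ over functions with $q\le1/(mr)$ and $\int|\nabla f|^2\le4\pi\sup\sigma$. By (12) it is at most $c\,l_a^{-8}|x|^2$. Thus the covariance matrix has norm at most $c\,l_a^{-3}$.

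Draw $v$, then draw $n$ from $\langle\cdot\rangle_b$, and condition on $\Gamma$. We claim that for every real vector $b$

$$\mathbb E\left[e^{b\cdot\epsilon}\,\middle|\,\Gamma\right]\le e^{|b|^2}. \tag{14}$$

Following Ref. [11], we use $\epsilon_i^2=1$ to write $e^{-\beta\epsilon\cdot G\epsilon}$, up to a constant, as the average of $e^{\epsilon\cdot h}$ over a Gaussian $h$ of covariance $2\beta(\|G\|-G)$. Generate $h$ and the core averages of $v$ linearly from a standard Gaussian vector $\zeta$. The total field on the signs is then $A\zeta$, where $\|A\|^2\le c/l_a\le\frac12$ by the two bounds just obtained. The left side of (14) equals $e^{\psi(b)-\psi(0)}$, with

$$e^{\psi(b)}=\int d\zeta\;\frac{e^{-|\zeta|^2/2}}{Z_b(\zeta)}\prod_i\cosh\left(b_i+(A\zeta)_i\right).$$

The quenched denominator helps here, because $\ln Z_b$ is convex and even in $\zeta$. Minus the logarithm of the integrand therefore has Hessian at least $1-\|A\|^2\ge\frac12$. For such a measure the Brascamp–Lieb inequality [12] states that $\mathrm{Var}f\le2\,\mathbb E|\nabla f|^2$. The second derivative of $\psi$ along a unit vector $w$ is then at most

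$$1+\mathrm{Var}\sum_iw_i\tanh\left(b_i+(A\zeta)_i\right)\le1+2\|A\|^2\le2 .$$

Since $\psi$ is even, (14) follows.

(iv) We need two properties of the potential at the scale $\xi=R_ae^s$, for $s_*/2\le s\le2s_*$. The first is that $v$ is bounded by $W(s)$, up to a part of small elastic energy:

$$v=v_0+u,\qquad |v_0|\le W(s),\qquad \overline{|\nabla u|^2}\le c\,l_a\,\xi^{-2}. \tag{15}$$

This will take care of rare deep wells.

Let $X_l$ be the field built from the same noise as $v$, but with $\sigma=1$ and only the modes between $l$ and $\ln\xi$. Then

$$v=v_>+\int_{[0,\ln\xi]}X_l\;d\sqrt{\sigma(l)},$$

where $v_>$ contains the modes beyond $\ln\xi$. The field $X_l$ has variance $2(\ln\xi-l)$, and $\overline{|\nabla X_l|^2}\le e^{-2l}$.

Define $v_0$ by the same integral, with $X_l$ truncated at the levels $\pm\sqrt8(\ln\xi-l)$. Integration by parts gives $|v_0|\le W(s)$. At a given point the truncation acts with probability at most $e^{-2(\ln\xi-l)}$. The value and gradient of a stationary Gaussian field at a point are independent. Hence the part removed from $X_l$ has mean square gradient at most $\xi^{-2}$, *for every $l$*. Minkowski's inequality and $\overline{|\nabla v_>|^2}\le c\,l_a\xi^{-2}$ complete (15).

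The second property is that this depth is attained. Let $V(x)$ be the average of $v$ on the core at $x$. On a square of side $\xi/5$,

$$\overline{\max V}\ge W(s)-c\,s\ln s. \tag{16}$$

We use Theorem 1.2 of Ding, Roy and Zeitouni [13]. Suppose a centered Gaussian field on a $Q\times Q$ grid has covariance $\ln Q-\ln\max(|y-y'|,1)$, up to a uniformly bounded error. Then its mean maximum is $2\ln Q-\frac34\ln\ln Q+O(1)$.

Divide $[l_a,l_a+s]$ into $p=\lceil\sqrt s\rceil$ intervals $[l_j,l_j+k]$ of width $k=s/p$. Removing an independent centered field lowers the mean maximum. We may therefore replace $V$ by $\sum_j\sqrt{\hat\sigma_j}\,X^{(j)}$. Here $X^{(j)}$ has $\sigma=1$ on $[l_j,l_j+k-\ln s]$ and no other modes, and $\hat\sigma_j=\sigma(l_j)(1-cR_a^{-2})$ allows for the form factor of the core.

Take a grid of spacing $\lceil e^{l_j}\rceil$ with $Q=\lfloor e^k/s\rfloor$. The covariance of $X^{(j)}$ is $2\int J_0(|x|e^{-l})\,dl$, with $J_0$ the Bessel function, so $X^{(j)}/\sqrt2$ satisfies the hypothesis on this grid. The mean maximum of $X^{(j)}$ is thus at least $\sqrt8\,k-c\ln s$.

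Maximize these fields in turn, from $j=p$ down to $j=1$, centering each grid on the previous maximizer. The total displacement made after step $j$ is at most $ce^{l_j}/s$. It is independent of $X^{(j)}$, by stationarity and independence of the later fields. The bound on a maximum of $Q^2$ Gaussian increments shows that it changes $X^{(j)}$ by at most $c\sqrt k/s$ on average. The final point lies within $c\xi/s$ of the starting point, and the mean potential there is at least

$$\sum_j\sqrt{\hat\sigma_j}\left(\sqrt8\,k-c\ln s\right)\ge W(s)-c\,s\ln s .$$

This proves (16).

(v) We now compare the energy and entropy of a remainder $\rho$. Write

$$N=\sum_x|\rho_x|,\qquad \mathcal N=\|\rho*\varphi_r\|_1\le N,\qquad \mathcal A=\int_1^r\frac{dt}t\,\|\rho*\varphi_t\|_1 .$$

Let $Q_t(z)$ be the total charge of the sites in the disc of diameter $t$ centered at $z$. The representation of the Coulomb kernel by overlaps of discs [14] reads

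$$D(\rho)+\frac12\sum_x\rho_x^2=\int_1^\infty\frac{dt}t\,\frac4{\pi t^2}\int d^2z\,Q_t(z)^2\ \ge\ \mathcal A. \tag{17}$$

The identity follows by expanding the square, since the overlap fraction of two discs at distance $yt$ has derivative $-\frac4\pi\sqrt{1-y^2}$. The inequality holds because $Q_t$ is an integer, so that $Q_t^2\ge|Q_t|$.

Next, $\|\varphi_r-\varphi_r*\varphi_t\|_1\le ct/r$ implies $\mathcal N\le\|\rho*\varphi_t\|_1+cNt/r$. Integrating over $t$,

$$\mathcal A\ge\mathcal N\ln r-cN. \tag{18}$$

To measure entropy, join occupied sites at distance at most $t$, and let $\nu(t)$ be the number of connected components. If $e$ runs over the edges of a minimal spanning forest at $t=r$, then

$$\mathcal B\equiv\int_1^r\frac{dt}t\,\nu(t)=\nu(r)\ln r+\sum_e\ln|e| .$$

There are three kinds of components at scale $t\le r$.

- Charged components number at most $\|\rho*\varphi_t\|_1$, since their smeared charges have disjoint supports.
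- Components with more than $N_0$ charges number at most $N/N_0$.
- Any other component is neutral and is not a detachable cluster, so its diameter exceeds $t/M$. Its spanning tree then has length above $t/M$. Such components number at most $\sum_{|e|\le t}\min(1,M|e|/t)$.

Integration over $t$ gives

$$\mathcal B\le\mathcal A+N\left(1+\ln M+l_a/N_0\right). \tag{19}$$

A component at $t=r$ with $k$ sites is specified by a root, one of at most $4^k$ plane trees, $k-1$ edge vectors, and its charges. Put $\kappa=2\ln\xi/\ln r\ge2$, and use $\sum_{1\le|e|\le r}|e|^{-2}\le c\,l_a$. For a large constant $c_0$, the weights $e^{-\kappa\mathcal B}(c_0l_a)^{-N}$ of single components then sum to at most $L^2r^{-\kappa}=L^2/\xi^2$. Summing over sets of components,

$$\sum_\rho e^{-\kappa\mathcal B}(c_0l_a)^{-N}\le e^{L^2/\xi^2}. \tag{20}$$

By (6), $g=1-2/l_a-\kappa T'$ lies in $(0,1)$. Combining (17)–(19),

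$$\begin{aligned}&\left(1-\tfrac2{l_a}\right)D(\rho)+E_c\sum_x\rho_x^2-T'\left[\kappa\mathcal B+N\ln(c_0l_a)\right]\\&\qquad\ge g\,\mathcal N\ln r+\left[E_c-c(1+T\ln l_a)\right]N\ \ge\ W_c\,\mathcal N+N,\end{aligned} \tag{21}$$

where

$$W_c=E_c+(1-2T)l_a-c\,s_* .$$

In the last step we took $K$ large enough for the coefficient of $N$ to exceed $1$, and used $N\ge\mathcal N$.

(vi) We can now bound the free energy gained by allowing a remainder. Suppose that, for every $\rho$,

$$|\rho[v*\varphi_r]|\le W_c\,\mathcal N+N+\lambda N_u(\rho)+D(\rho)/l_a+R, \tag{22}$$

where $R$ depends on $v$ but not on $\rho$. We claim that

$$\overline{F_b-F(\lambda)}\le\overline R+T'L^2/\xi^2. \tag{23}$$

We may work at temperature $T'$. Indeed, for $T<1/l_a$ one has $F_b=0$, and raising the temperature at fixed $N_0=1$ only lowers $F(\lambda)$. By (ii),

$$e^{\beta(F_b-F(\lambda))}=\sum_\rho e^{-\beta[H(\rho)+\lambda N_u(\rho)]}\left\langle\chi_\rho\,e^{-2\beta n[\Phi_\rho]}\right\rangle_b, \tag{24}$$

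where $\chi_\rho$ imposes $\mathrm{dist}(\rho_i,\rho)>Md_i$ for all $i$. This constraint depends only on $\Gamma$, and it makes $\Phi_\rho$ harmonic in every $B_i$. So (12) and (14) give

$$\overline{\left\langle\chi_\rho\,e^{-4\beta n[\Phi_\rho]}\right\rangle_b}\le e^{c\beta^2l_a^{-9}D(\rho)}.$$

The short distance field $v-v*\varphi_r$ has an effective $\sigma$ at most $c\,\sigma\min(1,q^2r^2)\le c\,l_a^{-6}$. By (9), the Cauchy–Schwarz inequality and $\beta\le l_a$,

$$\overline{e^{-\beta\rho[v-v*\varphi_r]}\left\langle\chi_\rho\,e^{-2\beta n[\Phi_\rho]}\right\rangle_b}\le e^{c\beta^2l_a^{-6}D(\rho)}\le e^{\beta D(\rho)/l_a}.$$

Insert (22) in (24), take the factor $e^{\beta R}$ out of the sum, and apply Jensen's inequality to the logarithm of what is left. By (21) the resulting sum is bounded by (20). This proves (23).

We use (23) twice. First take $\lambda=-1$ and $s=s_-=s_*-c\sqrt{s_*}$, with $c$ so large that $W(s_-)\le W_c$. In the decomposition (15) we have $|\rho[v_0*\varphi_r]|\le W_c\mathcal N$, and (9) controls $u$. Since $N_u\le N$, (22) holds with $R=c\,l_aY[u]$. With $\xi_-=R_ae^{s_-}$,

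$$\overline{F_b-F(-1)}\le c\,l_a^2L^2/\xi_-^2. \tag{25}$$

Second, take $s=2s_*$ and $\lambda=\lambda_0=W(2s_*)\le c\,l_a$. Set $r'=R_al_a^2$ and $v'=v-v*\varphi_{r'}$. The field $v'$ has variance at most $c\ln^2l_a$ and mean square gradient at most $c$. Truncate it at $\pm W_c$, which is of order $l_a$. As in (iv), $v'=v_0'+u'$ with $|v_0'|\le W_c$ and $\overline{|\nabla u'|^2}\le R_a^{-3}$. Thus

$$v=v_0'+v_0*\varphi_{r'}+\left(u'+u*\varphi_{r'}\right).$$

In $\rho[v*\varphi_r]$ the first term contributes at most $W_c\mathcal N$. Paired charges are within $R_a$ of each other, so the second contributes at most

$$\lambda_0\|\rho*\varphi_{r'}\|_1\le\lambda_0\left(N_u+cNR_a/r'\right)\le\lambda_0N_u+N .$$

The last is controlled by (9). So (22) holds with $R=c\,l_a(Y[u]+Y[u'])$, and

$$\overline{F_b-F(\lambda_0)}\le c\,l_a^2L^2R_a^{-2}e^{-4s_*}. \tag{26}$$

(vii) It remains to show that unpaired dislocations do lower the free energy. Fit into $\Lambda$ a number $P=\lfloor L/\xi\rfloor^2$ of disjoint squares of side $\xi=R_ae^s$. In each, choose two subsquares of side $\xi/5$, at distance at least $\xi/5$ from each other and from the edge. Draw a disc of radius $R_a$ around the minimum of $V$ in the first subsquare, and another around its maximum in the second.

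Given $n\in\mathcal S$, call a site *free* if it is farther than $md_i$ from every cluster $\rho_i$. By the disjointness noted in (iii), each class of clusters excludes at most $c(m/M)^2R_a^2$ sites of a disc of radius $R_a$. All classes together exclude at most $cR_a^2/l_a$. Each disc therefore has at least $R_a^2$ free sites.

Form $\rho$ by placing a charge $+1$ on a free site of each first disc and a charge $-1$ on a free site of each second disc. There are at least $R_a^{4P}$ choices. Running the pairing procedure on $n+\rho$ up to length $r$ leaves exactly $\rho$, by the argument in (ii). The configurations $n+\rho$ are thus all distinct, and Jensen's inequality gives

$$F(0)\le F_b-4PTl_a+\left\langle\max_\rho\left(H(\rho)+2n[\Phi_\rho]\right)\right\rangle_b. \tag{27}$$

We bound the three contributions to the last term.

The elastic energy satisfies $D(\rho)\le P(2\ln\xi+c)$. The phase field of one pair is single valued away from the segment joining its charges, and can be cut off near the edge of its square at a cost $c$. The sum of these fields has the vorticity of $\rho$, and the Coulomb field has the least energy for that vorticity.

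Increments of $V$ over distances at most $R_a$ have variance at most $c$. A square contains at most $e^{cl_a}$ such pairs of sites, so the mean largest increment is at most $c\sqrt{l_a}$. By (16) and symmetry, the disorder average of the largest $\rho[v]$ is at most $-2P[W(s)-c\,s\ln s]$.

For the interaction with the clusters, enlarge the maximum to all placements on free sites within $R_a$ of the subsquares. This family depends only on $\Gamma$ and has at most $e^{cl_aP}$ members. For each of them, (12) gives $\sum_i\rho_i[\Phi_\rho]^2\le c\,l_a^{-8}P$. By (14) and a union bound, the mean maximum of $n[\Phi_\rho]$ is at most $c\,l_a^{-7/2}P$.

Inserting these bounds in (27),

$$\overline{F_b-F(0)}\ge2P\left[W(s)-E_c-(1-2T)l_a-c\,s_*\ln s_*\right].$$

By (8) the bracket exceeds $1$ for $s=s_+=s_*+c\sqrt{s_*}\ln s_*$, with $c$ large enough. With $\xi_+=R_ae^{s_+}$, this gives

$$\overline{F_b-F(0)}\ge L^2/\xi_+^2. \tag{28}$$

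Now use (10). Its right side is bounded by (25), since $F(0)\le F_b$. Its left side, at $\lambda=\lambda_0$, is bounded by (28) minus (26). Both (26) and the error (11) are negligible compared with $L^2/\xi_+^2$. We obtain

$$\frac{1}{c\,l_a\,\xi_+^2}\le\frac{\overline{\langle N_u\rangle}}{L^2}\le\frac{c\,l_a^2}{\xi_-^2}.$$

Taking logarithms gives (7), and the theorem is proved. ∎

Let us compare the result with the earlier picture. When $E_c\ll Jl_a$, it reads

$$\ln\frac{\xi_D}{R_a}\simeq\left[\frac{3}{8\sqrt C}\left(1-\frac T{T_m}\right)\ln\frac{R_a}a\right]^{2/3},\qquad T_m=\frac J2,$$

where $C$ is taken at the temperature considered. There are no separate low and intermediate temperature laws at weak disorder. The dislocations that set $\xi_D$ explore a cell of size about $R_a$, which supplies their entropy, and are frozen on larger scales at every temperature.

The core energy enters only through $E_c+(J-2T)l_a$. The exponent $2/3$ found in Ref. [3] for the core energy therefore governs the dependence on $\ln R_a$ as well. The energy scale $2\sqrt{2C}\,J$ given there is replaced by $\frac83\sqrt C\,J$. Since $l_a^{2/3}$ and $l_a^{1/2}$ separate slowly, the dependence on this single combination may be easier to test than the exponent itself.

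Several questions remain open. The theorem concerns the random stress model, which is also the basis of (1). We have not derived that model from microscopic pinning, nor proved exponential decay of translational order beyond $\xi_D$.

Two limits also lie outside (6). At fixed $T>0$ and fixed fugacity, we expect (2) to hold with renormalized parameters. At fixed $0<\sigma_0<1/8$, we expect $J-2T$ to be replaced by the free energy per logarithmic scale of one dislocation, which is $J(1-\sqrt{8\sigma_0})$ at $T=0$ and large core energy. Neither extension is proved here. Both need a finer control of the bound pairs than (14) provides.

In summary, we have obtained the density of unpaired dislocations in the interacting random stress model at weak disorder, with matching upper and lower bounds. Their spacing exceeds $R_a$ by a factor whose logarithm grows as $[\ln(R_a/a)]^{2/3}$, with the explicit coefficient (2). The square root law overestimates the effect of dislocations, because it treats sites that share the same long wavelength stress as independent.
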